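\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\ensuremath{\mathcal{D}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\operatorname{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
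\newcommand{\dist}{\operatorname{dist}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Generic twists and \D-affinity\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sect:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$X=\Gr(2,5)$ be the Grassmann variety of planes in $k^5$. Write $\D_j$ for
the sheaf of differential operators, in the sense of Grothendieck, on the line
bundle $\O(j)$. Kashiwara and Lauritzen (\cite{KL}) found a $\D_0$-module on
$X$ with non-zero first cohomology. No other integer $j$ restores the
Beilinson--Bernstein equivalence (see \S\ref{sect:grass}).

The operators of a given order depend on $j$ only modulo a power of $p$.
Hence there is a sheaf $\D_\lambda$ for every $p$-adic integer $\lambda$.
It turns out that the integers are exceptional. If $p\ge 11$, the equivalence
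holds on $X$ for almost every $\lambda\in\Z_p$. If $p\ge13$, it holds for
$\lambda=1/2$.

In this paper we prove such a theorem for all projective homogeneous spaces.
Let $G$ be a simply connected semisimple group over $k$, $B$ a Borel subgroup,
and $h$ the largest Coxeter number of a simple factor of $G$. For a
fundamental weight $\omega$, let $m_\omega$ be the maximum of
$\langle\omega,\alpha^\vee\rangle$ over all roots $\alpha$. Thus
$m_\omega\le6$, and $m_\omega=1$ if $\omega$ is minuscule. By a
$\D_\lambda$-module we mean a left module which is quasi-coherent over $\O$.

\begin{theorem}\label{thm:main}
Let $X=G/P$, where $P\supset B$ is a subgroup scheme, not necessarily reduced.
Let $m$ be the largest $m_\omega$ such that $\omega$ is a character of
$P_\red$. If $P_\red=B$, one may take instead $m=2$ when $G$ has a factor of
type $E_8$, $F_4$ or $G_2$, and $m=1$ otherwise. Assume that
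\[
p>(m+1)(h+m-1).
\]
Then the following hold for all $\lambda\in\Pic(X)\otimes\Z_p$ outside a set
of Haar measure zero.
\begin{enumerate}
\item[(a)] Every $\D_\lambda$-module $\cM$ is generated over $\O_X$ by its
global sections, and $\H^i(X,\cM)=0$ for $i>0$.
\item[(b)] The functor $\Gamma(X,-)$ is an equivalence from
$\D_\lambda$-modules to modules over $A_\lambda=\Gamma(X,\D_\lambda)$.
\item[(c)] The ring $A_\lambda$ is simple.
\end{enumerate}
\end{theorem}

The hypothesis reads $p>2h$ for every flag manifold of type $A$, and for the
full flag manifolds of classical type and of types $E_6$ and $E_7$. The proof
gives an explicit sufficient condition on the $p$-adic digits of $\lambda$.
We do not determine the exceptional set exactly, and we do not know whether
the bound on $p$ can be dropped.

For $\lambda=0$, previous work established \D-affinity for projective spaces
and the flag manifold of $SL_3$ (Haastert \cite{Haastert}), for the flag
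manifold of $Sp_4$ (Samokhin \cite{Samokhin}), and for quadrics of odd
dimension at most $p$ (Langer \cite{Langer}). R\k{a}czka (\cite{Raczka}) has
recently shown that it fails for quadrics of even dimension $\ge4$ when $p$ is
odd. Twisted forms of $\D$ were classified by Mundinger (\cite{Mundinger}).
On projective spaces they go back to Faurot (see \cite{Mundinger}), and to our
knowledge their localization theory there is due to Shiho. The localization
theorems known for all flag manifolds concern other sheaves of rings. One has
a derived equivalence for crystalline operators (\cite{BMR}), and an
equivalence for arithmetic operators after inverting $p$ (see
\cite{Sarrazola} and the references there).

The plan of our proof is that of Beilinson and Bernstein (\cite{BB}): one uses
the centre of the enveloping algebra to show that multiplication by sections
of a line bundle is injective on cohomology. In characteristic $p$ the centre,
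as used in \cite{BMR}, sees only the first digit of $\lambda$. We make it act
on an arbitrary digit by means of the projective modules for the Frobenius
kernels, which lift to $G$ by a theorem of Ballard and Jantzen.

\section{Twisted differential operators}\label{sect:tdo}

Let $X$ be a smooth connected projective variety such that $\Pic(X)$ is free
of finite rank. This holds for $G/P$, which is rational. We write $\Pic(X)$
additively. Using a basis, we choose line bundles $\cL(\nu)$ with
$\cL(\nu+\nu')=\cL(\nu)\otimes\cL(\nu')$. Let $F$ be the absolute Frobenius
morphism. Throughout, $q=p^r$ and $\O^q\subset\O$ is the subsheaf of $q$-th
powers.

For $\lambda\in\Pic(X)\otimes\Z_p$, choose $\lambda_r\in\Pic(X)$ congruent to
$\lambda$ modulo $p^r$, and set
\[
\D_\lambda^{(r)}=\mathcal{E}nd_{\O^q}(\cL(\lambda_r)).
\]
This does not depend on the choice of $\lambda_r$. Indeed, if $s$ is a local
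generator of $\cL(\kappa)$, then $s^q$ gives a local isomorphism
$\cL(\lambda_r)\to\cL(\lambda_r+q\kappa)$, which is unique up to a unit of the
central subring $\O^q$. We obtain inclusions
$\D_\lambda^{(r)}\subset\D_\lambda^{(r+1)}$, and $\D_\lambda$ is defined as the
union. For $\lambda\in\Pic(X)$ it is the sheaf of differential operators on
$\cL(\lambda)$ (cf.~\cite{Haastert}, \S1.2). In general it is locally
isomorphic to $\D=\D_0$.

Let us call a sheaf $\cM$ of $\O$-modules \emph{$\lambda$-divisible} if for
each $r$ there is a quasi-coherent sheaf $\cG_r$ such that
\[
\cM\cong (F^r)^*\cG_r\otimes\cL(\lambda_r).
\]
Since $\cL(\lambda_r)$ is locally free of finite rank over $\O^q$, Morita
theory for $\D_\lambda^{(r)}$ shows that every $\D_\lambda$-module is
$\lambda$-divisible. We call the pair $(X,\lambda)$ \emph{acyclic} if
$\H^i(X,\cM\otimes\cL)=0$ for all $i>0$, all $\lambda$-divisible $\cM$ and all
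line bundles $\cL$. This property depends only on $\lambda$ modulo $\Pic(X)$.

Suppose that $(X,\lambda)$ is acyclic and $\cM$ is $\lambda$-divisible.
A vector bundle is a quotient of a sum of line bundles, and the kernel is
again a vector bundle. By descending induction on $i$ we get
\begin{equation}\label{eq:van}
\H^i(X,\cM\otimes\cE)=0\quad\text{for $i>0$ and every vector bundle $\cE$.}
\end{equation}

Any quasi-coherent sheaf $\cM$ satisfying \eqref{eq:van} is globally
generated. To see this, let $\cL$ be very ample and take for $\cE$ the kernel
of $\Gamma(\cL^n)\otimes\O\to\cL^n$. Then
$\Gamma(\cM)\otimes\Gamma(\cL^n)\to\Gamma(\cM\otimes\cL^n)$ is surjective for
all $n\ge0$. Now use that, for $s\in\Gamma(\cL)$, every section of $\cM$ over
$\{s\ne0\}$ has the form $t/s^n$ with $t\in\Gamma(\cM\otimes\cL^n)$.

This gives assertion (a) of Theorem \ref{thm:main}. It follows that
$\D_\lambda$ is a projective generator of the category of
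$\D_\lambda$-modules. Since $\Gamma$ commutes with direct sums, we get (b).

For (c) it suffices to show that $\Gamma(\cM)$ is a faithful
$A_\lambda$-module for every $\D_\lambda$-module $\cM\neq0$. Let
$\delta\in A_\lambda$ annihilate $\Gamma(\cM)$, and choose $r$ such that
$\delta$ is a section of $\D_\lambda^{(r)}$. By the projection formula
$F^r_*\cM$ satisfies \eqref{eq:van}. Hence $\Gamma(\cM)$ generates $\cM$ over
$\O^q$, and $\delta$ annihilates $\cM$. Choose an affine open set $U$ with
$\cM(U)\ne0$ and $\D_\lambda(U)\cong\D(U)$. The ring $\D(U)$ is simple, because
a non-zero two-sided ideal meets $\O(U)$ in a non-zero $\D(U)$-stable ideal,
which must contain $1$. Therefore $\delta|_U=0$, and so $\delta=0$.
We have proved the following lemma.

\begin{lemma}\label{lem:formal}
If $(X,\lambda)$ is acyclic, then assertions {\rm(a)}, {\rm(b)} and {\rm(c)}
of Theorem \ref{thm:main} hold.
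\end{lemma}

Next let $f:X'\to X$ be a finite surjective morphism of varieties as above,
and suppose that $(X',f^*\lambda)$ is acyclic. Then $f$ is flat, and
$(f_*\O_{X'})^\vee=f_*\omega_f$ for a line bundle $\omega_f$. Every vector
bundle $\cE$ on $X$ is thus a quotient of the vector bundle
$\cE\otimes f_*\omega_f$. If $\cM$ is $\lambda$-divisible, then $f^*\cM$ is
$f^*\lambda$-divisible, so that
\[
\H^i(X,\cM\otimes\cE\otimes f_*\omega_f)
=\H^i(X',f^*\cM\otimes f^*\cE\otimes\omega_f)=0\quad\text{for $i>0$.}
\]
Descending induction on $i$ gives the next lemma.

\begin{lemma}\label{lem:descent}
If $(X',f^*\lambda)$ is acyclic, so is $(X,\lambda)$.
\end{lemma}

\section{Generic twists}\label{sect:generic}

We follow the conventions of \cite{Jantzen}, so the roots of $B$ are negative.
Let $\Lambda$ be the weight lattice, $\Phi$ the root system, $W$ the Weyl group
and $\rho$ half the sum of the positive roots. Then $h-1$ is the maximum of
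$\langle\rho,\alpha^\vee\rangle$ for $\alpha\in\Phi$. If $P\supset B$ is
reduced, $\Pic(G/P)$ is the character group $\Lambda_P\subset\Lambda$, which has
a basis consisting of fundamental weights.

Fix a fundamental weight $\omega$. For $y\in\Lambda\otimes\R$ put
\[
d_\omega(y)=\min\bigl\{\dist(\langle y+\omega,\alpha^\vee\rangle,\,p\Z)\ ;\
\alpha\in\Phi,\ \langle\omega,\alpha^\vee\rangle\ne0\bigr\}.
\]
This function is uniformly continuous and periodic under $p\Lambda$.
The following proposition is the heart of the matter. We postpone its proof to
\S\ref{sect:proof}.

\begin{proposition}\label{prop:inj}
Let $\nu\in\Lambda$ and $q=p^r$ with $r\ge1$. Assume that
\[
d_\omega(\nu/q)>h+m_\omega-1.
\]
Let $\cG$ be a quasi-coherent sheaf on $G/B$ and
$\cM=(F^{r+1})^*\cG\otimes\cL(\nu)$. If $s_1,\dots,s_n$ is a basis of
$\H^0(G/B,\cL(\omega))$, then
\[
(s_1^q,\dots,s_n^q):\H^i(G/B,\cM)\longrightarrow
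\H^i(G/B,\cM\otimes\cL(q\omega))^{\oplus n}
\]
is injective for every $i$.
\end{proposition}

We say that $\lambda\in\Lambda\otimes\Z_p$ is \emph{$\omega$-generic} if
\[
\limsup_{r\to\infty}\,d_\omega(\lambda_{r+1}/p^r)>h+m_\omega-1.
\]
This is independent of the choice of the $\lambda_r$, and it depends only on
$\lambda$ modulo $\Lambda$.

Suppose that $\omega\in\Lambda_P$ and $p>(m_\omega+1)(h+m_\omega-1)$. At the
point $y$ with $y+\omega=p\,\omega/(m_\omega+1)$ one has
$d_\omega(y)\ge p/(m_\omega+1)$. Hence $d_\omega$ is bounded below by a constant
greater than $h+m_\omega-1$ on a non-empty open subset of $\Lambda_P\otimes\R$.
Use the fundamental weights in $\Lambda_P$ as coordinates. This open set
contains a cube of side $p^{-s}$ with vertices in $p^{-s}\Lambda_P$, for some
$s$. Let $\lambda_{r+1}$ be the truncated $p$-adic expansion of
$\lambda\in\Lambda_P\otimes\Z_p$. Then $\lambda_{r+1}/p^r$ lies in the cube
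modulo $p\Lambda_P$ whenever the digits of $\lambda$ in the positions
$r-s,\dots,r$ form a certain fixed block. Digits in disjoint ranges are
independent, so almost every $\lambda$ contains this block infinitely often.
This proves the following lemma.

\begin{lemma}\label{lem:measure}
If $\omega\in\Lambda_P$ and $p>(m_\omega+1)(h+m_\omega-1)$, then almost every
$\lambda\in\Lambda_P\otimes\Z_p$ is $\omega$-generic.
\end{lemma}

\section{The equivalence}\label{sect:equiv}

Let $X=G/P$ with $P$ reduced, and let $\omega\in\Lambda_P$ be a fundamental
weight. Let $P'\supset P$ be the maximal parabolic subgroup with
$\Lambda_{P'}=\Z\omega$. Consider the projection
\[
\pi:X\longrightarrow X'=G/P'
\]
with fibre $X_0=P'/P$. Assume that $\lambda\in\Lambda_P\otimes\Z_p$ is
$\omega$-generic and that $(X_0,\lambda|_{X_0})$ is acyclic. We claim that
$(X,\lambda)$ is acyclic. Both assumptions depend only on $\lambda$ modulo
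$\Lambda_P$. It is therefore enough to prove $\H^i(X,\cM)=0$ for $i>0$ and
$\lambda$-divisible $\cM$.

The translates $S$ of the big cell form an affine open cover of $X'$. One has
$\pi^{-1}(S)\cong S\times X_0$, and the line bundles $\cL(\nu)$ are pulled back
along the affine projection $\mathrm{pr}:S\times X_0\to X_0$. The morphism $F^r$
of $S\times X_0$ factors through the base change of the morphism $F^r$ of
$X_0$. By flat base change, $\mathrm{pr}_*(\cM|_{S\times X_0})$ is
$\lambda|_{X_0}$-divisible, and so it has no higher cohomology. Thus
$R^j\pi_*\cM=0$ for $j>0$, and
\[
\H^i(X,\cM\otimes\cL(a\omega))=\H^i(X',\pi_*\cM\otimes\cL(a\omega))
\quad\text{for all $a\in\Z$.}
\]

Let $c\in\H^i(X,\cM)$ with $i>0$. The class $c$ comes from a coherent subsheaf
of $\pi_*\cM$, and $\cL(\omega)$ is ample on $X'$. By Serre's vanishing
theorem,
\[
s_1^q\,c=\dots=s_n^q\,c=0\quad\text{for all large $q=p^r$.}
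\]
Since $\lambda$ is $\omega$-generic, we can choose such an $r$ for which
$\nu=\lambda_{r+1}$ satisfies the hypothesis of Proposition \ref{prop:inj}.
The pull-back of $\cM$ to $G/B$ has the form $(F^{r+1})^*\cG\otimes\cL(\nu)$.
Pulling back does not change cohomology, because $G/B\to X$ is a locally
trivial fibration and $\H^*(P/B,\O)=k$. Hence $c=0$, and we have obtained the
following result.

\begin{proposition}\label{prop:step}
If $\lambda$ is $\omega$-generic and $(X_0,\lambda|_{X_0})$ is acyclic, then
$(X,\lambda)$ is acyclic. In particular, if $P$ is maximal, $(X,\lambda)$ is
acyclic for every $\omega$-generic $\lambda$.
\end{proposition}

We can now prove Theorem \ref{thm:main}. By Lemma \ref{lem:formal} we must
show that $(X,\lambda)$ is acyclic for almost every $\lambda$.

First let $P$ be reduced. We use induction on the rank of $\Lambda_P$, the case
of a point being trivial. The fibre $X_0$ is a flag manifold of the derived
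group of a Levi factor of $P'$. This group is simply connected, and neither $h$
nor the numbers $m_\omega$ increase on passing to it. The restriction
$\Lambda_P\to\Pic(X_0)$ is the projection which forgets the coordinate of
$\omega$. By induction $(X_0,\lambda|_{X_0})$ is acyclic for almost every
$\lambda$. Lemma \ref{lem:measure} and Proposition \ref{prop:step} complete
the inductive step.

When $P=B$ we are free to choose $\omega$ at each step. In a factor of type
$E_8$, $F_4$ or $G_2$ there is an $\omega$ with $m_\omega=2$. Every other
simple group has a minuscule weight, and none of its Levi subgroups has a
factor of one of these three types. This gives the improved value of $m$.

Finally let $P$ be arbitrary, and consider the finite morphism
$f:G/P_\red\to G/P$. A power of the Frobenius morphism of $G/P_\red$ factors
through $f$. Hence $f^*$ maps $\Pic(G/P)\otimes\Z_p$ onto an open subgroup of
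$\Lambda_{P_\red}\otimes\Z_p$, and the inverse image of a null set is a null
set. The theorem now follows from Lemma \ref{lem:descent}.

\section{Grassmann varieties}\label{sect:grass}

Let $X=\Gr(d,N)$. Here $h=N$, $m_\omega=1$ and
$d_\omega(y\omega)=\dist(y+1,p\Z)$. By Proposition \ref{prop:step}, the
conclusions of Theorem \ref{thm:main} hold for $\lambda=\sum a_rp^r$ as soon
as
\[
N\le a_r\le p-N-3\quad\text{for infinitely many digits $a_r$.}
\]
Next let $\lambda=a/b$ in lowest terms, with $b>1$ prime to $p$. Then
$b\lambda_{r+1}=a+c_rp^{r+1}$ with $c_r\not\equiv0\pmod b$. The upper limit in
the definition of genericity is therefore at least $p/b-1$, and $\lambda$ is
generic if $p>b(N+1)$.

Integral twists behave in the opposite way. Assume that $N\ge5$ and
$2\le d\le N-2$. By duality we may assume $N-d\ge3$. For $j<0$ the
$\D_j$-module $\O(j)$ has no global sections. For $j\ge0$ the argument of
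\cite{KL} applies, as follows.

Fix a subspace $K\subset k^N$ of dimension $N-d-1$. Let $Y$ be the Schubert
variety of those $E\in X$ which meet $K$ non-trivially. It is Cohen--Macaulay
of codimension two. Near a point with $\dim(E\cap K)=2$ it is defined by the
maximal minors of a $2\times3$ matrix of coordinates. Thus $\SH^3_Y(\O(j))\ne0$
over $\C$ by \cite{KL}, Proposition 2.1, and then $\H^3_Y(X,\O(j))\ne0$ over
$\C$ by \cite{BB}.

Over any field, $\H^*_Y(X,\O(j))$ is computed by base change from the
Grothendieck--Cousin complex over $\Z$. This complex is a direct sum of
complexes of finitely generated free abelian groups (\cite{Kempf}, Theorems
10.9 and 13.4; cf.~\cite{KL}, \S3). Hence $\H^3_Y(X,\O(j))\ne0$ over $k$ as
well. In characteristic $p$ one has $\SH^i_Y(\O(j))=0$ for $i\ne2$
(\cite{PS}, Chapitre III, Proposition (4.1)). It follows that the
$\D_j$-module $\SH^2_Y(\O(j))$ has non-zero first cohomology. Altogether we
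obtain the following result.

\begin{proposition}
Let $X=\Gr(d,N)$ with $N\ge5$ and $2\le d\le N-2$. Let $\lambda$ be a rational
number with denominator $b$, and assume $p>b(N+1)$. Then $\Gamma(X,-)$ is an
equivalence from $\D_\lambda$-modules to $A_\lambda$-modules if and only if
$\lambda\notin\Z$.
\end{proposition}

\section{Proof of injectivity}\label{sect:proof}

This section contains the proof of Proposition \ref{prop:inj}. All cohomology
is taken on $G/B$. Since $d_\omega\le p/2$, the hypothesis forces $p>2h$. In
particular $p$ is prime to the index of $\Z\Phi$ in $\Lambda$.

As $k$ is perfect, we may replace $F$ by the $k$-morphism induced by the
standard Frobenius endomorphism of $G$. This changes neither the class of
sheaves $\cM$ nor the span of the $s_j^q$. Let $G_r$ be the kernel of $F^r$.
Then $F^r$ identifies $G/G_r$ with $G$, $G_rB/G_r$ with $B$, and
$F^r:G/B\to G/B$ with the projection $G/B\to G/G_rB$. We write $\cL(V)$ for the
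bundle attached to a $B$-module $V$, and $L(\xi)$ for the simple $G$-module of
highest weight $\xi$. We use the following known facts.
\begin{enumerate}
\item[(i)] The simple $G_r$-modules are the $L(\xi)$ with $\xi$
$q$-restricted. The simple $G_rB$-modules are the $L(\xi)\otimes q\eta$ with
$\xi$ $q$-restricted and $\eta\in\Lambda$ (\cite{Jantzen}, II.3.15 and II.9.6).
\item[(ii)] The bundle $\cZ=F^r_*\cL(\nu)$ on $G/G_rB$ is attached to the module
$Z=\operatorname{ind}_B^{G_rB}\nu$. The weights of $Z$ are the
$\nu-\sum_{\beta>0}n_\beta\beta$ with $0\le n_\beta<q$ (\cite{Jantzen}, I.5.19
and II.9.2; cf.~\cite{Haastert}).
\item[(iii)] For $p\ge2h-2$, the projective cover of a simple $G_r$-module
extends to a $G$-module (Ballard and Jantzen, see \cite{Jantzen}, II.11.11).
\item[(iv)] Let $\g$ be the Lie algebra of $G$. The central subalgebra
$U(\g)^G$ of $U(\g)$ acts on $\cL(\eta)$ by a character $\chi_\eta$. If
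$\chi_\eta=\chi_{\eta'}$, then $\eta'+\rho\in W(\eta+\rho)+p\Lambda$
(\cite{BMR}, \S3.1, and \cite{JantzenLie}, \S9).
\end{enumerate}

We first reduce to a statement about $B$-modules. Put $\cN=F^*\cG$ and
\[
J=\H^0(\cL(\omega))^*\otimes\omega .
\]
Evaluation at the base point gives an inclusion of $B$-modules $k\subset J$.
The corresponding map $\O\to\cL(J)=\cL(\omega)^{\oplus n}$ is
$(s_1,\dots,s_n)$. By the projection formula, the map in the proposition is
\begin{equation}\label{eq:map}
\H^i(\cN\otimes\cZ)\longrightarrow\H^i(\cN\otimes\cZ\otimes\cL(J)).
\end{equation}
The group $G_r$ acts trivially on $G/G_rB$, hence $\O$-linearly on $\cZ$. This
makes \eqref{eq:map} a map of $G_r$-modules. To prove that its kernel
vanishes, it suffices to prove injectivity after applying $\Hom_{G_r}(Q,-)$,
where $Q$ is the projective cover of an arbitrary simple $G_r$-module $L(\xi)$.

This functor is a direct summand of a finite sum of copies of the forgetful
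functor. It therefore commutes with the cohomology and the tensor products in
\eqref{eq:map}. Give $Q$ a $G$-module structure by (iii). Then
$\Hom_{G_r}(Q,\cZ)$ is a vector bundle equivariant under $G/G_r=G$. It is the
bundle $\cL(V)$ attached to its fibre, the $B$-module
\[
V=\Hom_{G_r}(Q,Z).
\]
Thus it is enough to show that
\begin{equation}\label{eq:split}
\cN\otimes\cL(V)\longrightarrow\cN\otimes\cL(V\otimes J)
\end{equation}
is a split injection of sheaves of vector spaces.

Let us locate the weights of $V$. By (i) they are the $\eta$ for which
$L(\xi)\otimes q\eta$ is a composition factor of $Z$. For such an $\eta$, each
$w\xi+q\eta$ with $w\in W$ is a weight of $Z$. Averaging over $W$ and using
(ii), we get $\eta=\nu/q-\sum_{\beta>0}t_\beta\beta$ with $0\le t_\beta\le1$.
Hence $\eta+\rho-\nu/q=\sum_{\beta>0}(\frac12-t_\beta)\beta$, and for every root
$\alpha$,
\begin{equation}\label{eq:bound}
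|\langle\eta+\rho-\nu/q,\alpha^\vee\rangle|
\le\tfrac12\sum_{\beta>0}|\langle\beta,\alpha^\vee\rangle|\le h-1.
\end{equation}
The last inequality holds because the middle term is $W$-invariant in
$\alpha$, and equals $\langle\rho,\alpha^\vee\rangle$ when $\alpha^\vee$ is
dominant. Moreover $\xi+q\eta\in\nu+\Z\Phi$, so the weights of $V$ are all
congruent modulo $\Z\Phi$.

Let $\Omega$ be the set of weights of $V\otimes J$. It contains the weights of
$V$ and lies in one coset of $\Z\Phi$. The weights of $J$ are the
$\omega-\mu$, where $\mu$ is a weight of $\H^0(\cL(\omega))$, and one has
$|\langle\mu,\alpha^\vee\rangle|\le m_\omega$. Therefore
\begin{equation}\label{eq:bound2}
|\langle\zeta+\rho-(\nu/q+\omega),\alpha^\vee\rangle|\le h+m_\omega-1
\quad\text{for $\zeta\in\Omega$ and $\alpha\in\Phi$.}
\end{equation}
A \emph{wall} is a hyperplane $\langle x,\alpha^\vee\rangle=ap$ with
$\alpha\in\Phi$ and $a\in\Z$. Call it an \emph{$\omega$-wall} if
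$\langle\omega,\alpha^\vee\rangle\ne0$. By \eqref{eq:bound2} and the hypothesis
on $\nu$, the set $\Omega+\rho$ lies in one connected component $C$ of the
complement of the $\omega$-walls. The set $C$ is open and convex.

For $x\in\Lambda\otimes\R$, let $\deg x$ be the coefficient in $x$ of the simple
root corresponding to $\omega$. A root $\alpha$ has degree zero exactly when
$\langle\omega,\alpha^\vee\rangle=0$. We claim that
\begin{equation}\label{eq:link}
\zeta,\zeta'\in\Omega\ \text{ and }\ \chi_\zeta=\chi_{\zeta'}
\quad\Longrightarrow\quad\deg\zeta=\deg\zeta'.
\end{equation}
By (iv), $\zeta'+\rho=w(\zeta+\rho)+p\kappa$ with $w\in W$ and
$\kappa\in\Lambda$. Here $p\kappa\in\Z\Phi$, and so $\kappa\in\Z\Phi$. Thus
$x=\zeta+\rho$ and $x'=\zeta'+\rho$ are conjugate under the affine Weyl group
$W\ltimes p\Z\Phi$.

Let $W'$ be the subgroup generated by the reflections in those walls which meet
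$C$. These walls belong to roots of degree zero. Hence each generator preserves
$\deg$ and permutes the $\omega$-walls. It also fixes a point of $C$, so it
preserves $C$. Choose $z\in C$ on no wall, and replace $x$ and $x'$ by points of
their $W'$-orbits which are nearest to $z$, for a $W$-invariant metric. A wall
strictly separating one of them from $z$ would meet $C$, and the reflection in
it would shorten the distance. So $x$ and $x'$ lie in the closure of the alcove
of $z$. This closure is a fundamental domain for the affine Weyl group, and
therefore $x=x'$. This proves \eqref{eq:link}.

Now let $E$ be any finite-dimensional $B$-module with weights in $\Omega$. The
sum $E_{\le j}$ of the weight spaces of degree at most $j$ is a submodule. Let
$\gr E=\bigoplus_j\gr_jE$ be the associated graded $B$-module. Put
\[
\cS(E)=\cN\otimes\cL(E).
\]
The Lie algebra $\g$ acts on $\cL(E)$ by $\O^p$-linear operators, and $\cN$ is
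obtained from an $\O^p$-module by extension of scalars. Hence $U(\g)$ acts on
$\cS(E)$ through the second factor, functorially in $E$. By (iv), $\cS(E)$ has a
finite filtration on whose quotients $U(\g)^G$ acts by the characters
$\chi_\zeta$, with $\zeta$ a weight of $E$. So $\cS(E)$ is the direct sum of its
generalized eigensheaves.

By \eqref{eq:link} each character $\chi_\zeta$ with $\zeta\in\Omega$ has a
well-defined degree. Let $\cS(E)_j$ be the sum of the generalized eigensheaves
of degree $j$. The functor $E\mapsto\cS(E)_j$ is exact, and it kills the modules
with no weight of degree $j$. Hence the maps
\[
\cS(E)_j\longleftarrow\cS(E_{\le j})_j\longrightarrow\cS(\gr_jE)
\]
are isomorphisms. We obtain an isomorphism of sheaves of vector spaces
\begin{equation}\label{eq:gr}
\cS(E)\cong\cS(\gr E),
\end{equation}
which is functorial in $E$.

Finally, $\gr_0J$ is the line $k\subset J$. Indeed, let $\mu$ be a weight of
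$\H^0(\cL(\omega))$ with $\deg(\omega-\mu)=0$. Then $\omega-\mu$ is orthogonal
to $\omega$, and $|\mu|\le|\omega|$ forces $\mu=\omega$. This weight has
multiplicity one. Thus $k$ is a direct summand of $\gr J$, and
\[
\gr V\longrightarrow\gr(V\otimes J)=\gr V\otimes\gr J
\]
is a split injection of $B$-modules. By \eqref{eq:gr} the map \eqref{eq:split}
is a split injection. This completes the proof of Proposition \ref{prop:inj}.

\begin{remark}
The same argument decomposes iterated Frobenius direct images on $G/B$. Assume
that $\dist(\langle\nu/q,\alpha^\vee\rangle,p\Z)>h-1$ for every root $\alpha$.
Then
\[
F^{r+1}_*\cL(\nu)\cong\bigoplus\bigl(F_*\cL(\eta)\bigr)^{\oplus\dim L(\xi)},
\]
where the sum runs over the composition factors $L(\xi)\otimes q\eta$ of $Z$.

Indeed, $p>2h-2$, and by \eqref{eq:bound} all the $\eta+\rho$ lie in one open
alcove. So distinct weights of $V$ have distinct central characters, and
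$\cS(E)\cong\bigoplus_\eta\cS(\eta)\otimes E_\eta$ functorially in the
subquotients $E$ of $V$. Let $\cZ'\to\cZ''$ be the map of bundles given by a
surjection between subquotients of $Z$. Applying each $\Hom_{G_r}(Q,-)$, we see
that $\H^0(\cG\otimes F_*\cZ')\to\H^0(\cG\otimes F_*\cZ'')$ is surjective for
every $\cG$. Taking $\cG=(F_*\cZ'')^\vee$ shows that $F_*\cZ'\to F_*\cZ''$
splits.
\end{remark}

\end{document}
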